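\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Fox colorings and unknotted components]{Fox colorings and concordance to links with an unknotted component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Park found links with slice components for which no concordance can unknot any component. We give an elementary proof that such links exist. It uses Fox colorings by rational numbers and comes down to three linear equations.
\end{abstract}

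\maketitle

\section{Introduction}

The subject of this note is the following result of Davis and Park \cite{DP21}.

\begin{theorem*}
For each $n\ge 2$, some $n$-component link with slice components is concordant only to links all of whose components are knotted.
\end{theorem*}

Links in which one specified slice component must remain knotted were found by Cochran \cite{Coc91} and Cochran--Orr \cite{CO93}. Cha--Ruberman \cite{CR12} used covering links to exclude any finite list of Alexander polynomials for that component, and Friedl \cite{Fri} derived the original result from Kawauchi's theorem on Alexander polynomials of concordant links. To treat all components at once, Davis and Park arrange that the Alexander module of each component is generated by lifts of the others. They then apply two consequences of Poincar\'e duality in infinite cyclic covers: the Blanchfield form is nonsingular, and a slice disk determines a Lagrangian for it.

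Our proof needs neither duality nor Alexander modules, and one construction gives all of the following statements. We begin with two components.

\begin{theorem}\label{thm:two}
There is a $2$-component link with slice components whose concordance class contains no link with an unknotted component.
\end{theorem}

With more components, one can also control the sublinks. For $n=3$ the next theorem gives a link all of whose proper sublinks are slice.

\begin{theorem}\label{thm:n}
For each $n\ge3$ there is an $n$-component link $L$ such that
\begin{enumerate}
\item all $2$-component sublinks of $L$ are slice;
\item each nonempty proper sublink of $L$ is concordant to a link with an unknotted component;
\item no link concordant to $L$ has an unknotted component.
\end{enumerate}
\end{theorem}

These are the existence statements of \cite[Theorems 1.1--1.3]{DP21}, which are phrased there for particular pictured links. Our examples are modeled on those links, but we do not claim that they are isotopic to them. As in \cite{DP21}, components with trivial Alexander polynomial are excluded too. More generally we have the following, which contains \cite[Theorem 1.4]{DP21} as the case $n=2$, $J_1=J_2$.

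\begin{theorem}\label{thm:poly}
Let $D$ be a finite set of Alexander polynomials and let $J_1,\dots,J_n$ be knots, $n\ge2$. There is a link $L_1\cup\dots\cup L_n$, with $L_k$ concordant to $J_k$ for all $k$, such that no link concordant to it has a component with Alexander polynomial in $D$.
\end{theorem}

We color link diagrams by isometries of $\Q$, using reflections on one component and unit translations on the others. Section~\ref{sect:tool} shows that such a coloring exists with denominators dividing the determinant of the chosen component, and that colorings pass across concordances. In Section~\ref{sect:proof} we build links on which every such coloring has a prescribed odd denominator $q$. Thus $q$ divides the determinant of every component of every concordant link.

Several of the ideas come from earlier work. The cyclic arrangement of our examples, in which two neighbors interfere with the two ribbon moves of each component, is that of Davis and Park. Avoiding $D$ by means of a divisor of the determinant follows \cite{CR12}. Colorings that mix reflections and rotations are studied in \cite{IIMS,Fan26}, and tangles that force a divisor of the determinant, up to isotopy, in \cite{Kre99}. The reduction mod $2$ in Proposition~\ref{prop:extend} is a standard device; compare \cite{CG86} and \cite[Section~3]{DFL22}. Finally, the number we read from a longitude is not a new invariant. It is a coloring version of the value at $t=-1$ of the Kojima--Yamasaki function \cite{KY79} and its relatives \cite{DFL22,DP26}. No result of these papers is used below.

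\section{Obstruction: Fox colorings}\label{sect:tool}

The concordances we obstruct are topological and locally flat, and those we construct are smooth. All links have vanishing pairwise linking numbers, a condition preserved by concordance. We write $E(L)$ for the exterior of $L$, and $\det K=|\Delta_K(-1)|$ for the determinant of a knot $K$, which is odd.

We use two textbook facts about diagrams \cite{BZ03,Liv93}. First, any one Wirtinger relation of a connected link diagram follows from the others. Second, give each arc of a diagram of a knot $K$ a variable, and give each crossing the linear form $2x_a-x_b-x_c$, where $a$ is the overarc and $b,c$ are the underarcs. If any one row and column are deleted from the resulting square \emph{coloring matrix}, the determinant of what remains is $\pm\det K$.

Let $\Gamma$ be the group of maps $x\mapsto\pm x+c$ of $\Q$. It consists of the translations $\tau_c(x)=x+c$ and the reflections $\sigma_c(x)=2c-x$. For $g\in\Gamma$ we have
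\[
g\sigma_cg^{-1}=\sigma_{g(c)},\qquad \sigma_a\tau_c\sigma_a=\tau_{-c},\qquad \sigma_b\sigma_a=\tau_{2(b-a)}.
\]
For $d\ge1$, the translations by elements of $\frac1d\Z$ form a normal subgroup $T_d$.

A \emph{$k$-coloring} of $L=L_1\cup\dots\cup L_n$ is a homomorphism $\pi_1E(L)\to\Gamma$ taking the meridians of $L_k$ to reflections and all other meridians to $\tau_{\pm1}$. In a diagram we label each arc by the image of its Wirtinger generator, and say that an arc labeled $\sigma_c$ has \emph{color} $c$. For $j\ne k$, a longitude of $L_j$ has linking number zero with $L_k$, so it maps to a translation. Whether this translation lies in $T_d$ does not depend on the basing or framing of the longitude.

\begin{proposition}\label{prop:exist}
Let $d=\det L_k$. Then $L$ has a $k$-coloring such that every translation in its image lies in $T_d$.
\end{proposition}

\begin{proof}
Take a connected diagram in which $L_k$ has $m\ge2$ self-crossings. Label the arcs of each other component by $\tau_{\pm1}$, switching sign exactly when it passes under $L_k$. This happens an even number of times, so the labels close up, and they satisfy the relations at all undercrossings of these components.

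The diagram of $L_k$ alone has $m$ arcs. Give the beginning of the $i$th one an unknown color $x_i$. Each passage under another component changes the color by a known $\pm1$. The relations at the self-crossings of $L_k$ therefore read
\[
2x_a-x_b-x_c=\text{a known integer}.
\]
Discard one of them, as we may, and set $x_m=0$. The remaining system has determinant $\pm d\neq0$, so Cramer's rule solves it in $\frac1d\Z$. All labels, and hence all elements of the image, then have the form $x\mapsto\pm x+c$ with $c\in\frac1d\Z$.
\end{proof}

A locally flat concordance $C\subset S^3\times[0,1]$ has a tubular neighborhood $C\times D^2$ \cite[Section~9.3]{FQ90}. Its exterior is a compact manifold, and so has the homotopy type of a finite complex \cite{Wes77}.

\begin{proposition}\label{prop:extend}
Let $X$ be the exterior of a concordance from $L$ to $L'$. Every homomorphism $\rho\colon\pi_1E(L')\to\Gamma$ extends to $\pi_1X$.
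\end{proposition}

\begin{proof}
Put $E=E(L')$ and write $\rho(g)(x)=\varepsilon(g)x+c(g)$. The Mayer--Vietoris sequence for $S^3\times[0,1]=X\cup(C\times D^2)$ gives $H^*(X,E;\Z/2)=0$. Hence the sign character $\varepsilon$ extends to $\pi_1X$ and defines local coefficients $\Q^\varepsilon$ on $X$.

To say that $\rho$ is a homomorphism is to say that $c(gh)=c(g)+\varepsilon(g)c(h)$, that is, $c$ is a $1$-cocycle with values in $\Q^\varepsilon$. Coboundaries extend, so the only obstruction to extending $c$ lies in $H^2(X,E;\Q^\varepsilon)$. Compute this group from a finite CW pair homotopy equivalent to $(X,E)$. The coboundary maps are integer matrices, congruent mod $2$ to the untwisted ones. The rank of an integer matrix over $\Q$ is at least its rank mod $2$, so
\[
\dim H^2(X,E;\Q^\varepsilon)\le\dim H^2(X,E;\Z/2)=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tool}
Suppose $L$ is concordant to $L'$, and let $d=\det L'_k$. Then some $k$-coloring of $L$ takes the longitudes of all $L_j$ with $j\ne k$ into $T_d$.
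\end{corollary}

\begin{proof}
Color $L'$ by Proposition~\ref{prop:exist}, extend over $X$, and restrict to $E(L)$. The meridians and longitudes of $L$ are freely homotopic in $X$ to meridians and longitudes of $L'$, so their images change only by conjugation.
\end{proof}

\begin{remark}
The longitudes of a boundary link lie in the second derived subgroup of its group, and $\Gamma$ is metabelian. So if $L'$ is a boundary link, the conclusion of Corollary~\ref{cor:tool} holds with $d=1$. By Lemma~\ref{lem:denominator} below, our examples, like those of \cite{DP21}, are not concordant to boundary links.
\end{remark}

\section{Proofs of Theorems~\ref{thm:two}, \ref{thm:n}, and \ref{thm:poly}}\label{sect:proof}

Fix $n\ge2$, an odd integer $q\ge3$, and knots $J_k$ indexed by $k\in\Z/n\Z$. For $n\ge3$, let $S=\alpha\cup K\cup\beta$ be the link of Figure~\ref{fig:S}. It consists of the pretzel knot $K=P(q,-q,q)$ and circles around its first and third columns. For $n=2$, omit $\beta$ and change the third column to $-q$ half twists. In either case $K$ bounds an orientable surface $F$ made of two disks and three twisted bands. Each circle surrounds a band, so the linking numbers of $S$ vanish.

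\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.62,thick,
  over/.style={preaction={draw=white,line width=4pt}}]
\foreach \x in {0,6} {\draw (\x+1.5,1.4) arc (0:180:1 and .4);}
\draw[over,rounded corners] (0,2.4)--(0,-.4)--(7,-.4)--(7,2.4);
\draw[over,rounded corners] (1,2.4)--(1,.3)--(3,.3)--(3,2.4);
\draw[over,rounded corners] (4,2.4)--(4,.3)--(6,.3)--(6,2.4);
\draw[rounded corners] (0,3.6)--(0,4.8)--(7,4.8)--(7,3.6);
\draw[rounded corners] (1,3.6)--(1,4.2)--(3,4.2)--(3,3.6);
\draw[rounded corners] (4,3.6)--(4,4.2)--(6,4.2)--(6,3.6);
\foreach \x in {0,6} {\draw[over] (\x-.5,1.4) arc (180:360:1 and .4);}
\foreach \x in {0,3,6} {\draw[fill=white] (\x-.3,2.4) rectangle (\x+1.3,3.6);}
\node at (.5,3) {$q$}; \node at (3.5,3) {$-q$}; \node at (6.5,3) {$q$};
\fill (-.5,1.4) circle (.12);
\fill (7.5,1.4) circle (.12);
\fill (3.5,-.4) circle (.12);
\node at (-1.1,1.4) {$\alpha$};
\node at (8.1,1.4) {$\beta$};
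\node at (7.6,4.5) {$K$};
\end{tikzpicture}
\caption{The link $S$ for $n\ge3$, with one marked point on each component. Boxes count half twists. In a positive half twist, the strand descending from right to left is on top.}\label{fig:S}
\end{figure}

Draw $n$ copies $S_k=\alpha_k\cup K_k\cup\beta_k$ of $S$ and $n$ round circles $O_k$ side by side in the plane. For each $k$, join $O_k$ to the marked points of $K_k$, $\alpha_{k+1}$ and (if $n\ge3$) $\beta_{k-1}$ by bands, drawn as disjoint embedded strips in the unbounded region of the diagram. Bands belonging to different values of $k$ may pass over one another in any way. Take the band sum, and tie $J_k$ as a local knot in a small arc of $O_k$. Call the resulting knot $L_k$, and put $L=L_1\cup\dots\cup L_n$.

The linking numbers of $L$ vanish, and every self-crossing of $L_k$ lies in $K_k$ or in the local knot. The components of $S_k$ belong to distinct components of $L$: the circle $\alpha_k$ to $L_{k-1}$, the knot $K_k$ to $L_k$, and $\beta_k$, when present, to $L_{k+1}$.

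\begin{lemma}\label{lem:erase}
Suppose a sublink $M$ of $L$ involves only a proper sublink $P$ of $S_k$. Then erasing $P$ and its bands from the construction does not change the concordance class of $M$.
\end{lemma}

\begin{proof}
First, $P$ is slice. Let $n\ge3$. Cutting the first band of $F$ frees $\alpha$ and leaves an unknotted annulus whose twists cancel. So one band move on $K$ turns $\alpha\cup K$ into a $3$-component unlink, and $\alpha\cup K$ is slice. Cutting the third band shows in the same way that $K\cup\beta$ is slice, and that $K$ is slice when $n=2$. The circles by themselves form an unlink.

Now cut the bands joining $P$ to the circles $O_j$. This splits $P$ from the rest of the diagram, and capping it with its slice disks completes the concordance.
\end{proof}

\begin{lemma}\label{lem:denominator}
Every $k$-coloring of $L$ takes the longitude of $L_{k-1}$ to a translation by a number whose denominator in lowest terms is $q$.
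\end{lemma}

\begin{proof}
Follow the colors $(x,y)$ of the left and right strands down a column of $K_k$, and put $\delta=y-x$. A positive half twist replaces $(x,y)$ by $(y,2y-x)$, which adds $\delta$ to both colors. A negative half twist subtracts $\delta$ from both. Passing under $\alpha_k$ adds the same number $u=\pm1$ to both, and passing under $\beta_k$ adds $v=\pm1$ to both. So $\delta$ has a constant value $\delta_i$ in the $i$th column.

The three arcs at the top give $\delta_1+\delta_2+\delta_3=0$. Adjacent columns are joined by short arcs at both top and bottom, so the total change of color is the same in all three columns. Therefore
\begin{align*}
n\ge3:&\quad q\delta_1+u=-q\delta_2=q\delta_3+v, &&\text{whence }\delta_1=v/q;\\
n=2:&\quad q\delta_1+u=-q\delta_2=-q\delta_3, &&\text{whence }\delta_1=-2u/q.
\end{align*}

A longitude of $L_{k-1}$ maps to the product of the labels under which $L_{k-1}$ passes, with exponents $\pm1$. Compute it in $\Gamma/T_1$, where the labels of all components but $L_k$ are trivial. The two consecutive undercrossings on $\alpha_k$ contribute $(\sigma_y\sigma_x)^{\pm1}=\tau_{\pm2\delta_1}$. The other passages under $L_k$ are even in number, and they occur outside $K_k$ and the local knot. That part of $L_k$ has no self-crossings, and the two ends of a local knot carry the same label. So these passages all contribute the same involution in $\Gamma/T_1$, and they cancel. The longitude thus translates by $\pm2\delta_1$ modulo $\Z$. This is $\pm2/q$ or $\pm4/q$, and $q$ is odd.
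\end{proof}

Corollary~\ref{cor:tool} and Lemma~\ref{lem:denominator} together show:
\begin{equation}\label{eq:main}
\text{if $L'$ is concordant to $L$, then $q$ divides $\det L'_k$ for every $k$.}\tag{$*$}
\end{equation}
Also, $L_k$ involves at most one component of each $S_j$, so repeated use of Lemma~\ref{lem:erase} shows that $L_k$ is concordant to $J_k$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $n=2$, $q=3$, and both $J_k$ unknotted. The components of $L$ are slice. By \eqref{eq:main}, no component of a concordant link has determinant $1$, so none is unknotted or has trivial Alexander polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Take $q=3$ and all $J_k$ unknotted. Again (3) follows from \eqref{eq:main}. A $2$-component sublink involves at most two of the three components of each $S_k$. Erasing them all by Lemma~\ref{lem:erase} leaves two of the round circles, which proves (1). A nonempty proper sublink contains $L_k$ but not $L_{k+1}$ for some $k$, and so it misses $\beta_k$. Erase what it contains of $S_k$. The $k$th component of the resulting link has no self-crossings, which proves (2).
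\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Use the given knots $J_k$ and an odd $q\ge3$ larger than $|\Delta(-1)|$ for every $\Delta\in D$. By \eqref{eq:main}, each component of a link concordant to $L$ has determinant at least $q$, so its Alexander polynomial is not in $D$.
\end{proof}

\end{document}
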